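\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesis}{Hypothesis}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ex{\mathbf{E}}
\def\Px{\mathbf{P}}
\def\Qx{\mathbf{Q}}
\def\L{\mathcal{L}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\def\e{\varepsilon}
\def\Ent{\operatorname{Ent}}

\begin{document}

\title{On the almost sure growth of the parabolic Anderson model with time-fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the almost sure long-time behavior of $\frac{\partial u}{\partial t}=\L u+u\dot W$, where $\L$ generates a symmetric L\'evy process $X$ in $\R^d$ and the Gaussian noise has covariance $|t-s|^{-\beta_0}\gamma(x-y)$. If the tails of $X$ are lighter than $\exp(-(\log|x|)^\rho)$ for some $\rho>1/\beta_0$, in particular if $\L$ is the Laplacian, the Stratonovich solution has a finite almost sure Lyapunov exponent. The value $1/\beta_0$ is critical. If the jumps have polynomial tails of index $\alpha$ and $\gamma$ decays, the solution grows almost surely like the \emph{mean} of the solution whose noise covariance is multiplied by $d/(d+\alpha)$. For the fractional Laplacian this gives an exact almost sure limit, and exact asymptotics for the moments of every order $p>0$, with a phase transition at $p=d/(d+\alpha)$. Finally, the Skorohod solution tends to zero exponentially fast in every dimension and at every noise intensity.
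\end{abstract}

\section{Introduction}

Since the memoir of Carmona and Molchanov \cite{CM}, two questions have guided the study of the parabolic Anderson model: how fast the moments of the solution grow, and how fast the solution itself grows. Intermittency shows up as a discrepancy between the two answers. The second question is well understood in two situations. For noise white in time, independence and subadditivity produce an almost sure Lyapunov exponent \cite{CM,CMS,CrM}. For noise constant in time, the growth is governed by the top of the spectrum of a random Schr\"odinger operator \cite{GKM,Chen14}. Noise that is fractional in time lies between these two cases, and it offers neither independence nor a fixed operator.

This article is about the equation
\begin{equation}\label{spde}
\begin{cases}
\displaystyle\frac{\partial u}{\partial t}=\L u+u\dot W,& t\ge0,\ x\in\R^d,\\
u(0,x)=u_0(x),&x\in\R^d.
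\end{cases}
\end{equation}
Here $\L$ generates a symmetric L\'evy process $X$, the continuous function $u_0$ lies between two positive constants, and $\dot W$ is a centered Gaussian noise with
\[
\E[\dot W(t,x)\dot W(s,y)]=|t-s|^{-\beta_0}\gamma(x-y),\qquad 0<\beta_0<1,
\]
where $\gamma\neq0$ is nonnegative and nonnegative-definite. We write $\E$ for expectation over the noise and $\Ex$ for expectation over $X$. Put
\begin{equation}\label{QL}
Q_t=\int_0^t\!\!\int_0^t|r-s|^{-\beta_0}\gamma(X_r-X_s)\,drds,\qquad L_t(a)=\log\Ex\, e^{aQ_t/2}.
\end{equation}

Extending work on the Laplacian \cite{HNS,HHNT}, Song \cite{Song} found the exact condition for the exponential integrability of $Q_t$. He showed that under this condition
\begin{equation}\label{FK}
\Ex\left[u_0(x+X_t)\exp\left(\int_0^t\dot W(t-s,x+X_s)\,ds-\sigma Q_t\right)\right]
\end{equation}
solves \eqref{spde} in the Stratonovich sense for $\sigma=0$ and in the Skorohod sense for $\sigma=\frac12$. We denote these two random fields by $u$ and $u^\diamond$. When $u_0\equiv1$, $e^{L_t(a)}$ is the mean of the Stratonovich solution driven by $\sqrt a\,\dot W$.

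For homogeneous $\L$ and $\gamma$, precise moment asymptotics were obtained in \cite{CHSX,Chen17,Le,CHSS}. Let $\L=-(-\Delta)^{\alpha/2}$, and let
\begin{equation}\label{homog}
\begin{gathered}
\gamma(x)=|x|^{-\beta},\ \ 0<\beta<d,\qquad\text{or}\\
\gamma(x)=\prod_{j=1}^d|x_j|^{-\beta_j},\ \ 0<\beta_j<1,\ \ \beta=\beta_1+\dots+\beta_d,
\end{gathered}
\end{equation}
with $\beta<\alpha(1-\beta_0)$. Chen, Hu, Song and Song \cite[Theorem 1.1]{CHSS} proved that
\begin{equation}\label{Mconst}
\lim_{t\to\infty}t^{-\chi}\log\E u(t,x)=\mathbf M\in(0,\infty),\qquad \chi=\frac{2\alpha-\beta-\alpha\beta_0}{\alpha-\beta},
\end{equation}
where $\mathbf M$ is the value of an explicit variational problem. They also treated the moments of order $p\ge2$. Almost sure asymptotics in space, at a fixed time, were obtained for the Laplacian in \cite{Chen16}.

Much less is known about the almost sure behavior in time. The problem was studied on the circle by Viens and Zhang \cite{VZ}. The closest result is that of Kalbasi, Mountford and Viens \cite{KMV}, for the simple random walk on $\Z^d$ with independent fractional Brownian motions at the sites. For Hurst index above $\frac12$ they showed that $t^{-1}\log u$ converges to a limit in $(0,\infty]$ and that $\log u=O(t\sqrt{\log t})$. This leaves open whether the limit is finite. Function-valued lattice potentials satisfying space-time mixing conditions are treated in \cite{EHM}. For \eqref{spde} we know of no result that identifies even the order of $\log u(t,x)$.

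Our purpose is to determine this behavior. We work under Hypothesis (H) of Section \ref{sec2}, a sufficient condition for H\"older continuity from \cite{Song}. In the homogeneous case it reads $\beta<\alpha(1-\beta_0)$, which is the whole range in which \eqref{FK} was established. There are four results.

First, if $\Ex\exp((\log^+|X_1|)^\rho)<\infty$ for some $\rho>1/\beta_0$, then $t^{-1}\log u(t,x)$ converges almost surely to a finite constant, which is positive outside degenerate cases (Theorem \ref{thmlight}). This covers the Laplacian, and it shows that the limit in \cite{KMV} is finite.

Second, suppose that the jumps of $X$ have polynomial tails of index $\alpha$ and that $\gamma$ decays at infinity. Then almost surely, for every small $\e>0$ and all large $t$,
\[
L_t\Big(\frac d{d+\alpha}-\e\Big)\le\log u(t,x)\le L_t\Big(\frac d{d+\alpha}+\e\Big).
\]
No scaling is assumed, and there is a matching statement for the moments of every order $p>0$ (Theorem \ref{thmheavy}). For the fractional Laplacian with $\alpha<2$ and the kernels \eqref{homog}, it follows that
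\[
\lim_{t\to\infty}t^{-\chi}\log u(t,x)=\Big(\frac d{d+\alpha}\Big)^{\frac\alpha{\alpha-\beta}}\mathbf M\qquad\text{a.s.}
\]
That long jumps can put the almost sure growth and the moment growth on the same scale was found by Molchanov and Zhang \cite{MZ} for static i.i.d.\ lattice potentials.

Third, the exponent $1/\beta_0$ is critical. If $\gamma$ decays and the L\'evy density behaves like $\exp(-(\log|y|)^\rho)$ with $\rho<1/\beta_0$, then $t^{-1}\log u(t,x)\to\infty$ (Theorem \ref{thmcrit}). The critical value depends neither on $d$ nor on the singularity of $\gamma$.

Fourth, if $X_1$ has a finite moment of some positive order, then $u^\diamond(t,x)$ tends to zero exponentially fast, whatever the dimension and the intensity of the noise (Theorem \ref{thmsk}). Thus the weak disorder phase, which exists in $d\ge3$ for noise white in time \cite{MSZ}, disappears.

The main tool is Theorem \ref{thmtransport}. It bounds moments of a partition function by its expected logarithm at a lower temperature, plus a mean-field term, and it needs no independence. We derive it from Talagrand's transport inequality in the dual form of Bobkov and G\"otze \cite{Tal,BG}; related inequalities appear in \cite{Vitale,Eldan,Augeri}. Applied to moments of order about $t^{\beta_0-1}$, it makes $\E\log u$ approximately subadditive, in the spirit of \cite{dBE}. Applied to moments of fixed order, it gives both halves of the second result. The fourth result uses a different argument. It combines Kahane's inequality \cite{Kahane}, the change of measure method of \cite{Lacoin}, and the idea of Berger and Peres \cite{BP} that a path can be detected through its rare periods of confinement.

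We do not decide the critical case $\rho=1/\beta_0$, and we give no closed formula for the Lyapunov exponent of Theorem \ref{thmlight}.

Section \ref{sec2} fixes the setting. Section \ref{sec3} contains the estimates on $Q_t$ and the transport inequality. The Stratonovich solution is treated in Section \ref{sec4} and the Skorohod solution in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Let $X_0=0$ and $\Ex e^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$, so that $0\le\Psi(\xi)\le C(1+|\xi|^2)$. Let $\nu$ be the L\'evy measure of $X$. We normalize the tempered spectral measure $\mu$ by $\gamma(x)=\int e^{i\xi\cdot x}\mu(d\xi)$. The letters $c,C$ denote positive constants that do not depend on time and may change from line to line. The following assumption is in force throughout.

\begin{hypothesis}[H] For some $\delta>0$,
\[\int_{\R^d}\frac{(1+|\xi|)^\delta}{1+\Psi(\xi)^{1-\beta_0}}\,\mu(d\xi)<\infty.\]
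\end{hypothesis}

\begin{remark}
With $\delta=0$ this is Hypothesis (I) of \cite{Song}. That paper also assumes that $X$ has transition densities and that $\gamma$ and $\mu$ are given by functions with certain regularity. We do not need this, since we take \eqref{FK} as the definition of $u$ and $u^\diamond$. In particular $X$ may be a lattice walk, and $\gamma$ may be a measure such as $\delta_0$. Replacing $u_0$ by $1$ changes the logarithm of \eqref{FK} by a bounded amount, so we take $u_0\equiv1$.
\end{remark}

Let $\mathfrak m(d\omega,d\xi)=c_{\beta_0}|\omega|^{\beta_0-1}d\omega\,\mu(d\xi)$ be the spectral measure of $|t|^{-\beta_0}\gamma(x)$. Let $\H$ be the real Hilbert space of all $f\in L^2(\mathfrak m)$ with $f(-\omega,-\xi)=\overline{f(\omega,\xi)}$. We regard $W$ as an isonormal process on $\H$. Translations act by the isometries $\tau_{s,x}f=e^{-i\omega s-i\xi\cdot x}f$. For a c\`adl\`ag path $\mathsf x$ and a bounded interval $I$, put
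\[
\Phi_I(\mathsf x)(\omega,\xi)=\int_Ie^{-i\omega s-i\xi\cdot\mathsf x_s}\,ds,\qquad \Phi_t=\Phi_{[0,t]}.
\]
We omit the path when it is $X$. Proposition \ref{propXi} will show that $\Phi_t\in\H$ a.s. The precise meaning of \eqref{QL} is $Q_t=\|\Phi_t\|^2$, and $\int_0^t\dot W(s,X_s)ds$ means $W(\Phi_t)=\sum_k\langle\Phi_t,e_k\rangle W(e_k)$, where $(e_k)$ is an orthonormal basis of $\H$. These are the limits of the mollified expressions used in \cite{Song}.

Fix a smooth symmetric probability density $\psi$, supported in the unit ball, with $\widehat\psi\ge0$. Let $\gamma_h=\gamma*(h^{-d}\psi(\cdot/h))$, and let $\langle\cdot,\cdot\rangle_h$ be the inner product in which $\mu$ is replaced by $\widehat\psi(h\xi)\mu(d\xi)$. Then $\|f\|_h\le\|f\|$, $\|f\|_h\to\|f\|$ as $h\to0$, and
\begin{equation}\label{inner}
\langle\Phi_I(\mathsf x),\Phi_{I'}(\mathsf y)\rangle_h=\int_I\int_{I'}|r-s|^{-\beta_0}\gamma_h(\mathsf x_r-\mathsf y_s)\,dsdr\ge0.
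\end{equation}
In particular $Q_{t+s}\ge Q_t+\|\Phi_{[t,t+s]}\|^2$, and $L_t(a)$ is nondecreasing in $t$. Since $\gamma\ne0$, we can fix $h_0,r_0,c_0>0$ such that
\begin{equation}\label{lowgamma}
\gamma_{h_0}(x)\ge c_0\qquad\text{for }|x|\le2r_0.
\end{equation}
There is a constant $C_0$, depending on $r_0$, such that
\begin{equation}\label{ball}
\Px\Big(\sup_{s\le t}|X_s|\le r_0\Big)\ge e^{-C_0t},\qquad t\ge1.
\end{equation}
Indeed, let $P^B_t$ be the semigroup of $X$ killed on leaving an open ball $B$ of diameter $r_0$. It is self-adjoint on $L^2(B)$. The left side of \eqref{ball} is at least $|B|^{-1}\langle1,P^B_t1\rangle_{L^2(B)}$, which is the Laplace transform of a probability measure on $[0,\infty)$.

We write $X=Y+J$, where $J$ is the compound Poisson process of the jumps of size greater than one, and we put $\nu_1=\nu(|y|>1)$. The symmetric L\'evy process $Y$ is independent of $J$ and has all exponential moments. Its characteristic exponent is at least $\Psi-2\nu_1$, so it also satisfies (H). We denote by $L^Y_t$ the function \eqref{QL} for $Y$.

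For a functional $U$ of the path and a temperature $b>0$, let $\N_b(U)=(\Ex e^{U/b})^b$. The map $b\mapsto\log\N_b(U)$ is convex and nonincreasing, and H\"older's inequality reads
\begin{equation}\label{holder}
\N_{b+b'}(U+U')\le\N_b(U)\,\N_{b'}(U').
\end{equation}
For $\sigma\in\{0,\frac12\}$ and $v=(t,s,x)\in[0,\infty)\times\R\times\R^d$, define
\[
G_v=W(\tau_{s,x}\Phi_t)-\sigma Q_t,\qquad Z_v(b)=\N_b(G_v),\qquad Z_v=Z_v(1).
\]
We abbreviate the index $(t,0,0)$ to $t$, and we put
\[F_t(b)=\E\log Z_t(b).\]
By stationarity, $Z_v(b)$ has the law of $Z_t(b)$. The map $\omega\mapsto-\omega$ reverses time and preserves the law of $W$. After this reversal, \eqref{FK} is equal to $Z_{(t,-t,x)}$.

We use the Dudley, Borell and Sudakov--Fernique inequalities, for which see \cite{AT}. The first two give the following. Let $\zeta$ be a centered Gaussian field on a set of diameter $h$ in a Euclidean space, with $\|\zeta_v-\zeta_{v'}\|_{L^2}\le S|v-v'|^\kappa$. Then $\zeta$ has a continuous version, and for $a>0$
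\begin{equation}\label{dudley}
\E e^{a\sup\zeta}\le\exp\Big(CaSh^\kappa+\frac{a^2}2\sup_v\E\zeta_v^2\Big),
\end{equation}
where $C$ depends only on $\kappa$ and the dimension. We also use the dual form of Talagrand's inequality \cite{Tal,BG}. Let $g$ be a standard Gaussian vector in $\R^k$, and let $\phi_1,\phi_2$ be continuous functions with $\E|\phi_2(g)|<\infty$. Then
\begin{equation}\label{BG}
\phi_1(x)\le\phi_2(y)+\tfrac12|x-y|^2\ \text{ for all }x,y\quad\Longrightarrow\quad\log\E e^{\phi_1(g)}\le\E\phi_2(g).
\end{equation}

\section{On the exponential moments}\label{sec3}

We first estimate $\Phi_t$ in a norm slightly stronger than that of $\H$. Fix $\kappa\in(0,\frac14]$ with $4\kappa\le\delta$ and $\beta_0+2\kappa<1$, and let
\[
\|f\|_+^2=\int|f|^2\big(1+|\omega|^{2\kappa}+|\xi|^{2\kappa}\big)\,d\mathfrak m,
\]
\[
\Xi_i=\sup_{i\le s<t\le i+1}\frac{\|\Phi_{[s,t]}\|_+}{(t-s)^{1/4}},\qquad S_n=\sum_{i=0}^{n-1}\Xi_i.
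\]
The norm $\|\cdot\|_+$ is translation invariant, so the $\Xi_i$ are i.i.d. Let $v=(t,s,x)$ and $v'=(t',s',x')$ with $t,t'\le n$. Since $|e^{i\theta}-1|\le2|\theta|^\kappa$, we have
\begin{equation}\label{modulus}
\begin{gathered}
\|\Phi_t\|_+\le S_n,\qquad |Q_t-Q_{t'}|\le2|t-t'|^\kappa S_n^2,\\
\|\tau_{s,x}\Phi_t-\tau_{s',x'}\Phi_{t'}\|\le C|v-v'|^\kappa S_n.
\end{gathered}
\end{equation}
The next proof uses the subadditivity of the norm of $\Phi_t$, as in \cite[Section 2]{CHSS}.

\begin{proposition}\label{propXi}
There is $c_1\in(0,1)$ such that $\Ex\exp(c_1S_n^2/n^2)\le2$ for all $n\ge1$.
\end{proposition}

\begin{proof}
By convexity it suffices to treat $S_1=\Xi_0$. For $\theta\in(0,1)$ and $h\le1$,
\[
\int_\R\Ex|\Phi_h(\omega,\xi)|^2|\omega|^{\theta-1}d\omega=C\int_0^h\!\!\int_0^h\frac{e^{-|r-s|\Psi(\xi)}}{|r-s|^{\theta}}\,drds\le Ch\,(1+\Psi(\xi))^{\theta-1}.
\]
Use this with $\theta=\beta_0$ and $\theta=\beta_0+2\kappa$. Since $(1+\Psi)^{2\kappa}\le C(1+|\xi|)^{\delta}$, Hypothesis (H) gives $\Ex\|\Phi_h\|_+^2\le Bh$ for a constant $B$.

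In the rest of the proof we restrict the integral defining $\|\cdot\|_+$ to a ball, which makes $t\mapsto\Phi_t$ continuous. No constant depends on the ball, so monotone convergence removes the restriction at the end.

Let $r=2\sqrt{Bh}$, so that $\Px(\|\Phi_s\|_+\ge r)\le\frac14$ for $s\le h$. Put $T_0=0$ and $T_{j+1}=\inf\{s>T_j:\|\Phi_{[T_j,s]}\|_+\ge2r\}$. The strong Markov property gives
\[
\tfrac34\,\Px(T_1\le h)\le\Px(\|\Phi_h\|_+\ge r)\le\tfrac14 .
\]
Hence $\Ex e^{-T_1/h}\le\frac13+\frac2{3e}\le e^{-1/2}$, and by the same property $\Ex e^{-T_j/h}\le e^{-j/2}$. By the triangle inequality,
\[
\Px(\|\Phi_t\|_+\ge2rj)\le\Px(T_j\le t)\le e^{t/h-j/2}.
\]
For $t\le1$ and an integer $k\ge1$, take $h=t/k$ and $j=4k$. This gives $\Px(\|\Phi_t\|_+\ge16\sqrt{Btk})\le e^{-k}$. So for $0\le s<t\le1$, the $L^q$ norm of $\|\Phi_{[s,t]}\|_+$ is at most $C\sqrt{q(t-s)}$. Dyadic chaining gives
\[
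\Xi_0\le C\sum_{j\ge0}2^{j/4}\max_{0\le l<2^j}\|\Phi_{[l2^{-j},(l+1)2^{-j}]}\|_+ .
\]
Therefore $\|\Xi_0\|_{L^q}\le C\sqrt q\sum_j2^{j(1/q-1/4)}\le C\sqrt q$ for $q\ge8$, and the assertion follows.
\end{proof}

By \eqref{modulus} we may choose $G_v$ to be continuous in $v$, and we do so from now on.

\begin{proposition}\label{propL}
For $t\ge1$ and $a>0$ the following hold.
\begin{itemize}
\item[(i)] $\frac12c_0at^{2-\beta_0}-C_0t\le L_t(a)\le C((1+a)t)^C$.
\item[(ii)] $L_t(2t^{\beta_0-1})\le C_1t$ for a constant $C_1$.
\item[(iii)] $\Ex\exp(\frac a2\|\Phi_t(Y+\mathsf x)\|^2)\le\exp L^Y_t(a)$ for every deterministic c\`adl\`ag path $\mathsf x$. Moreover $L_t(a)\le L^Y_t(a)\le L_t(a)+\nu_1t$.
\item[(iv)] If $a<a'$ and $K>0$, then $L_{t+1}(a)+Kt\le L_t(a')$ for all large $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $n=\lceil t\rceil$.

(i) The lower bound follows from \eqref{inner}, \eqref{lowgamma} and \eqref{ball}. For the upper bound, split the frequencies at a level $N\ge1$. As $|\Phi_t|\le t$ and $\mathfrak m$ is tempered, $Q_t\le Ct^2N^C+N^{-2\kappa}S_n^2$. Take $N^{2\kappa}=(1+a)n^2/c_1$ and use Proposition \ref{propXi}.

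(ii) The variables $Q^{(i)}=\|\Phi_{[i,i+1]}\|^2$ are i.i.d., and
\[
\langle\Phi_{[i,i+1]},\Phi_{[j,j+1]}\rangle\le C(1+|i-j|)^{-\beta_0}\sqrt{Q^{(i)}Q^{(j)}}.
\]
This is clear for $|i-j|\le1$. Otherwise, bound $|r-s|^{-\beta_0}$ in \eqref{inner} by $(|i-j|-1)^{-\beta_0}$. Then apply the Cauchy--Schwarz inequality for the kernel $\gamma_h$, use $|r-s|^{-\beta_0}\ge1$ inside a unit interval, and let $h\to0$. Summing over $i,j$ gives $Q_t\le Q_n\le Ct^{1-\beta_0}\sum_{i<n}Q^{(i)}$. Hence $L_t(2t^{\beta_0-1})\le nL_1(2C)$.

(iii) Expand $\Ex\|\Phi_t(Y+\mathsf x)\|_h^{2k}$ by \eqref{inner} and the Fourier representation of $\gamma_h$. The result is the integral, against a finite positive measure, of
\[
\exp\Big(i\sum_{j=1}^k\xi_j\cdot(\mathsf x_{r_j}-\mathsf x_{s_j})\Big)\ \Ex\exp\Big(i\sum_{j=1}^k\xi_j\cdot(Y_{r_j}-Y_{s_j})\Big).
\]
The second factor is positive, since $Y$ is a symmetric L\'evy process. So the moment is largest for $\mathsf x=0$. Sum the exponential series and let $h\to0$. The remaining two inequalities follow by conditioning on $J$, and by restricting to the event that $J$ vanishes on $[0,t]$.

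(iv) Let $a<a''<a'$. We have $aQ_{t+1}\le a''Q_t+C\|\Phi_{[t,t+1]}\|^2$, with independent terms on the right. So $L_{t+1}(a)\le L_t(a'')+C$. By convexity $L_t(a')\ge(a'/a'')L_t(a'')$, and $L_t(a'')/t\to\infty$ by (i).
\end{proof}

In particular $Q_t$ has all exponential moments, and by Jensen's inequality $F_t(b)$ is finite. Now fix $t$ and an event $A$ for the path with $\Px(A)>0$. Put
\[
Z_A(b)=\big(\Ex[e^{G_t/b};A]\big)^b,\qquad
M_A(a)=\sup_{f\in\H}\Big\{\log\Ex\big[e^{\langle f,\Phi_t\rangle};A\big]-\frac{\|f\|^2}{2a}\Big\}.
\]
For a law $\Qx$ with finite relative entropy $\Ent(\Qx)$ with respect to $\Px$, let $m_\Qx=\int\Phi_t\,d\Qx\in\H$. The next theorem is the basic tool of the paper.

\begin{theorem}\label{thmtransport}
For all $b,\e,p>0$,
\begin{align}
\frac1p\log\E\big[Z_A(b+\e)^p\big]&\le\E\log Z_A(b)+\e M_A(p/\e),\label{up}\\
\frac1p\log\E\big[Z_A(b)^{-p}\big]&\le-\E\log Z_A(b+\e)+\e M_A(p/\e).\label{down}
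\end{align}
Furthermore,
\begin{align}
M_A(a)&\le\log\Ex\big[e^{aQ_t/2};A\big]\le L_t(a),\label{M1}\\
M_A(a)&\le\sup_{\Qx(A)=1}\Big\{\frac a2\|m_\Qx\|^2-\Ent(\Qx)\Big\}.\label{M2}
\end{align}
\end{theorem}

\begin{proof}
The bound \eqref{M1} follows from $\langle f,\Phi_t\rangle\le\|f\|^2/(2a)+aQ_t/2$. For \eqref{M2}, let $\Qx$ have density proportional to $e^{\langle f,\Phi_t\rangle}1_A$. Then $\log\Ex[e^{\langle f,\Phi_t\rangle};A]=\langle f,m_\Qx\rangle-\Ent(\Qx)$, and the same elementary inequality applies.

Identify $\R^k$ with the span of $e_1,\dots,e_k$. For $x\in\R^k$ let
\[
\phi_b(x)=b\log\Ex\big[e^{(\langle x,\Phi_t\rangle-\sigma Q_t)/b};A\big].
\]
By H\"older's inequality and the definition of $M_A$,
\[
\phi_{b+\e}(x)\le\phi_b(y)+\e\log\Ex\big[e^{\langle x-y,\Phi_t\rangle/\e};A\big]\le\phi_b(y)+\e M_A(p/\e)+\frac{|x-y|^2}{2p}.
\]
Multiply by $p$ and apply \eqref{BG}. Then move $\phi_{b+\e}(x)$ to the right and $\phi_b(y)$ to the left, and apply \eqref{BG} again. We obtain \eqref{up} and \eqref{down} with $W(\Phi_t)$ replaced by the $k$-th partial sum of its series.

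Let $k\to\infty$. Since $Q_t$ has all exponential moments, the truncated partition functions converge in every $L^q$, and by Jensen's inequality their negative moments are bounded in $k$. Hence all the terms converge.
\end{proof}

In the other direction, when $\sigma=0$ Jensen's inequality gives, for each $\Qx$,
\begin{equation}\label{jensen}
\log Z_t\ge W(m_\Qx)-\Ent(\Qx)\qquad\text{a.s.}
\end{equation}
If $\Qx$ is carried by paths with $\sup_{s\le t}|X_s|\le r_0$, then \eqref{inner} and \eqref{lowgamma} give
\begin{equation}\label{mlow}
\|m_\Qx\|^2\ge\|m_\Qx\|_{h_0}^2\ge c_0t^{2-\beta_0}.
\end{equation}

We close the section with three lemmas. For a set $D$ of indices, let $O_D=\sup_{v,v'\in D}|G_v-G_{v'}|$.

\begin{lemma}\label{lemosc}
For each $j\ge1$ there are $K$ and $C$ such that $\E\Ex\exp(n^jO_D)\le C$ for all $n\ge2$ and all $D\subset[0,n]\times\R\times\R^d$ of diameter at most $n^{-K}$.
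\end{lemma}

\begin{proof}
Fix $X$ and apply \eqref{dudley} to the increments of $W(\tau_{s,x}\Phi_t)$, indexed by $D\times D$. If $K\kappa\ge j$, then \eqref{modulus} gives $\E\exp(n^jO_D)\le\exp(Cn^{j-K\kappa}(1+S_n^2))$. For large $K$ this is at most $C\exp(c_1S_n^2/n^2)$, and Proposition \ref{propXi} applies.
\end{proof}

By dominated convergence, $u$ and $u^\diamond$ are therefore continuous in $(t,x)$. We say that a statement depending on $t$ holds \emph{with overwhelming probability} if it fails with probability $O(t^{-k})$ for every $k$.

\begin{lemma}\label{lemas}
Let $g$ be a deterministic function with $g(t)\ge-Ct$ for large $t$. If $\log Z_t\le g(t)$ with overwhelming probability, then almost surely, for all large $t$ and all $|x|\le t$,
\[
\log Z_{(t,-t,x)}\le\sup_{|s-t|\le1}g(s)+2.
\]
If $\log Z_t\ge g(t)$ with overwhelming probability, then in the same sense $\log Z_{(t,-t,x)}\ge\inf_{|s-t|\le1}g(s)-2$.
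\end{lemma}

\begin{proof}
Take $j$ large and $K$ as in Lemma \ref{lemosc}. Divide $\{(t,-t,x):n-1\le t\le n,\ |x|\le n\}$ into at most $Cn^C$ sets $D$ of diameter at most $n^{-K}$, and choose a point $v_D$ in each. For $v,v'\in D$,
\[
Z_v\le eZ_{v'}+R_D,\qquad R_D=\Ex\big[e^{G_{v_D}+O_D};O_D>1\big].
\]
By the Cauchy--Schwarz inequality, $\E R_D\le C\exp(\frac12L_n(4)-\frac12n^j)$. By Proposition \ref{propL}(i), this is at most $Ce^{-2n^2}$ if $j$ is large. Now apply the Borel--Cantelli lemma. Almost surely, for large $n$ and all $D$, we have $R_D\le e^{-n^2}$, and $Z_{v_D}$ satisfies the assumed bound. Both assertions follow.
\end{proof}

\begin{lemma}\label{lemweights}
Let $\vartheta>0$ and $d/(d+\vartheta)<q<1$. For $\pi=(z_0,\dots,z_n)\in(\Z^d)^{n+1}$ with $z_0=0$, put $w_\pi=\prod_{i=1}^n(1+|z_i-z_{i-1}|)^\vartheta$. Then for all $x_\pi\ge0$,
\[
\sum_\pi x_\pi^q\le C^n\Big(\sum_\pi x_\pi w_\pi\Big)^q,\qquad C=C(d,\vartheta,q).
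\]
\end{lemma}

\begin{proof}
Apply H\"older's inequality. Since $\vartheta q/(1-q)>d$, we have $\sum_\pi w_\pi^{-q/(1-q)}\le C^n$.
\end{proof}

\section{Stratonovich equation}\label{sec4}

\subsection{Light tails: the Lyapunov exponent}

\begin{hypothesis}[L]
$\Ex\exp((\log^+|X_1|)^\rho)<\infty$ for some $\rho>1/\beta_0$.
\end{hypothesis}

\begin{theorem}\label{thmlight}
Assume (H) and (L). There is a constant $\lambda\in[0,\infty)$ such that almost surely
\[
\lim_{t\to\infty}\ \sup_{|x|\le t}\Big|\frac1t\log u(t,x)-\lambda\Big|=0.
\]
If $\mu(\Psi>0)>0$, then $\lambda>0$. For each $y>0$ there are $c,C>0$ such that, for large $t$,
\begin{equation}\label{LD}
e^{-Ct^{\beta_0}}\le\P\big(|\log u(t,x)-\lambda t|>yt\big)\le e^{-ct^{\beta_0}}.
\end{equation}
\end{theorem}

\begin{remark}
The condition $\mu(\Psi>0)>0$ holds whenever $X_1$ and $\mu$ have densities. For $\L=\frac12\Delta$ and the kernels \eqref{homog}, the theorem applies when $\beta+2\beta_0<2$. In that case Brownian scaling shows that the noise $\theta\dot W$, $\theta>0$, has exponent $\lambda\theta^{4/(4-2\beta_0-\beta)}$.

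The model of \cite{KMV} with Hurst index $H>\frac12$ is obtained by taking $X$ to be the simple random walk, $\beta_0=2-2H$ and $\gamma(x)=H(2H-1)\prod_j(1-|x_j|)_+$. Hypothesis (H) holds for any $\delta<1$, and their partition function has the law of $Z_t$. So their limit is finite.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmlight}]
Steps 1--3 are written for both values of $\sigma$, because they are needed again in Section \ref{sec5}.

{\bf Step 1.} Since $\rho\beta_0>1$, we can fix a small $\eta>0$ such that
\begin{equation}\label{eta}
\frac{1-\beta_0+2\eta}{\rho-1}\le\beta_0-2\eta.
\end{equation}
We claim that for positive integers $t,s$ with $n=t+s$, and for all $b>2n^{-\eta}$,
\begin{equation}\label{subadd}
F_n(b)\le F_t(b-2n^{-\eta})+F_s(b-2n^{-\eta})+C_2n^{1-\eta},
\end{equation}
where $C_2$ does not depend on $b$.

Put $\e=n^{-\eta}$, $p=\e n^{\beta_0-1}$ and $q=p\e\le1$. The inequality $Q_n\ge Q_t+\|\Phi_{[t,n]}\|^2$, the Markov property and \eqref{holder} give
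\begin{equation}\label{split}
Z_n(b)\le\N_b\big(G_t+\log Z_{(s,t,X_t)}(b)\big)\le Z_t(b-\e)\,V,
\end{equation}
where $V=\N_\e(\log Z_{(s,t,X_t)}(b))$.

Take $K$ from Lemma \ref{lemosc} with $j=1$. Partition $\R^d$ into congruent cubes $D$ of diameter $n^{-K}$, with centers $x_D$. Let $\Gamma_D=\Ex\exp(nO_{\{(s,t)\}\times D})$. Since $\e\ge1/n$, \eqref{holder} gives
\[
Z_{(s,t,x)}(b)\le B_D:=Z_{(s,t,x_D)}(b-\e)\,\Gamma_D^{1/n},\qquad x\in D.
\]
As $q\le1$, it follows that $V^p\le\sum_D\Px(X_t\in D)^qB_D^p$. By the Cauchy--Schwarz inequality, Lemma \ref{lemosc}, \eqref{up}, \eqref{M1} and Proposition \ref{propL}(ii),
\[
\E B_D^p\le C\big(\E Z_s(b-\e)^{2p}\big)^{1/2}\le C\exp\big(pF_s(b-2\e)+p\e C_1n\big).
\]
Jensen's inequality now yields
\begin{equation}\label{logV}
\E\log V\le F_s(b-2\e)+C_1n^{1-\eta}+\frac1p\log\Big(C\sum_D\Px(X_t\in D)^q\Big).
\end{equation}

At most $Cn^C$ cubes are within distance $n$ of the origin. For an integer $\ell\ge0$, at most $Cn^Ce^{d\ell}$ cubes are at a distance in $[ne^\ell,ne^{\ell+1})$. Each of these has probability at most $n\Px(|X_1|\ge e^\ell)\le Cne^{-\ell^\rho}$. Hence
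\[
\sum_D\Px(X_t\in D)^q\le Cn^C\sum_{\ell\ge0}e^{d\ell-q\ell^\rho}\le Cn^C\exp\big(Cq^{-1/(\rho-1)}\big).
\]
By \eqref{eta}, the last term of \eqref{logV} is at most $Cp^{-1}n^{\beta_0-2\eta}=Cn^{1-\eta}$. Together with \eqref{split}, this proves \eqref{subadd}.

{\bf Step 2.} We show that $\lambda(b)=\lim_{t\to\infty}F_t(b)/t$ exists in $[-\infty,\infty)$ for every $b>0$.

Fix an integer $T\ge1$. Cut $[0,n]$ into blocks of length $T$, except for a last block whose length is in $[T,2T)$. For constants $A,B$ put
\[
a_j=AT^{-\eta}(1-j^{-\eta}),\qquad d_j=BT^{1-\eta}(j-j^{1-\eta}).
\]
We claim that if $j$ consecutive blocks have lengths $N_1,\dots,N_j$ and total length $N$, then
\[
F_N(b+a_j)\le\sum_{i=1}^jF_{N_i}(b)+d_j.
\]
This is trivial for $j=1$. For $j\ge2$, split the blocks into two groups of $j'$ and $j''$ blocks, with $j',j''\le2j/3$. We have $jT\le N\le2jT$. With $c=(3/2)^\eta-1$,
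\[
a_j-\max(a_{j'},a_{j''})\ge cA(jT)^{-\eta},\qquad d_j-d_{j'}-d_{j''}\ge cB(jT)^{1-\eta}.
\]
So if $A=2/c$ and $B=2C_2/c$, the claim follows by induction from \eqref{subadd} and the monotonicity of $F$ in $b$.

Let $\bar\lambda(b)=\limsup_nF_n(b)/n$. The claim gives
\[
\bar\lambda(b')\le\frac{F_T(b)}T+BT^{-\eta}\qquad\text{whenever }b'\ge b+AT^{-\eta}.
\]
Thus $\bar\lambda<\infty$ on $(0,\infty)$, and $\bar\lambda(b')\le\liminf_TF_T(b)/T$ for $b'>b$. The function $\bar\lambda$ is convex, so it is either identically $-\infty$, or finite and continuous. Letting $b'\downarrow b$ proves convergence along the integers.

For $t\le t'\le t+1$ we have $G_{t'}\le G_t+W(\Phi_{[t,t']})$. By \eqref{holder} and Jensen's inequality, $F_{t'}(b+\e)\le F_t(b)+\e L_1(\e^{-2})$ for every $\e>0$. This extends the convergence to real $t$. Put $\lambda=\lambda(1)$. For $\sigma=0$ we have $F_t\ge0$ by Jensen's inequality, so $\lambda\in[0,\infty)$.

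{\bf Step 3.} Fix $\e\in(0,1)$ and take $p=\e t^{\beta_0-1}$. Theorem \ref{thmtransport}, Proposition \ref{propL}(ii) and Markov's inequality show that
\[
F_t(1+\e)-(C_1+1)\e t\le\log Z_t\le F_t(1-\e)+(C_1+1)\e t
\]
outside an event of probability at most $2\exp(-\e^2t^{\beta_0})$. Since $\e$ is arbitrary, Step 2 and Lemma \ref{lemas} give the almost sure convergence, including the case $\lambda=-\infty$. For $\sigma=0$ we also get the upper bound in \eqref{LD}.

For the lower bound in \eqref{LD}, let $\Qx$ be $\Px$ conditioned on the event in \eqref{ball}. By \eqref{jensen} and \eqref{mlow}, $\log Z_t+C_0t$ dominates a centered Gaussian variable of variance at least $c_0t^{2-\beta_0}$. Such a variable exceeds $(\lambda+y+C_0)t$ with probability at least $e^{-Ct^{\beta_0}}$.

{\bf Step 4.} It remains to prove that $\lambda>0$ when $\sigma=0$ and $\mu(\Psi>0)>0$. We have
\[
|r-s|^{-\beta_0}=\beta_0(1+\beta_0)\iint_{\theta<\theta'}1_{(\theta,\theta')}(r)\,1_{(\theta,\theta')}(s)\,\frac{d\theta\, d\theta'}{(\theta'-\theta)^{\beta_0+2}}.
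\]
Let $\mathsf k_i(r,s)$ be the contribution of the intervals $(\theta,\theta')\subset(i,i+1)$. Then $W$ is, in law, the sum of independent noises $W_i$ with covariances $\mathsf k_i(r,s)\gamma(x-y)$ and an independent centered remainder. Removing the remainder by Jensen's inequality gives the first inequality in
\[
F_n(1)\ge\E\log\Ex\exp\Big(\sum_{i=0}^{n-1}W_i(\Phi_{[i,i+1]})\Big)\ge n\,\E\log\Ex e^{W_0(\Phi_1)}.
\]
For the second, add one term at a time. Use the Markov property at time $i$, and apply Jensen's inequality to the Gibbs law of $X_i$ defined by the earlier terms. This law is independent of $W_i$, and $W_i$ is stationary in space.

By strict concavity of the logarithm, the last expectation is positive unless $W_0(\Phi_1)=\Ex W_0(\Phi_1)$ a.s. The mean square of the difference is
\[
\int_0^1\!\!\int_0^1\mathsf k_0(r,s)\int_{\R^d}\big(e^{-|r-s|\Psi(\xi)}-e^{-(r+s)\Psi(\xi)}\big)\mu(d\xi)\,drds>0.\qedhere
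\]
\end{proof}

\subsection{Polynomial tails: exact asymptotics}

In the rest of Section \ref{sec4} we take $\sigma=0$. A long jump helps only if it leads to a new environment, so we now need $\gamma$ to decay.

\begin{hypothesis}[D]
Either $\gamma$ agrees outside a ball with a function that tends to zero at infinity, or $\gamma$ is a multiple of the product kernel in \eqref{homog}.
\end{hypothesis}

\begin{hypothesis}[P]
There is $\alpha\in(0,\infty)$ such that $\Ex|X_1|^\vartheta<\infty$ for every $\vartheta\in(0,\alpha)$, and, for every $\alpha'>\alpha$, $\nu(dy)\ge|y|^{-d-\alpha'}dy$ outside some ball.
\end{hypothesis}

\begin{theorem}\label{thmheavy}
Assume (H), (D) and (P), and let $p_*=d/(d+\alpha)$.
\begin{itemize}
\item[(i)] If $0<a<p_*<a'$, then almost surely, for all large $t$ and all $|x|\le t$,
\[L_t(a)\le\log u(t,x)\le L_t(a').\]
\item[(ii)] If $p>0$ and $0<a<\max(p,p_*)<a'$, then for all large $t$,
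\[L_t(a)\le\frac1p\log\E\big[u(t,x)^p\big]\le L_t(a').\]
\end{itemize}
If instead $X_1$ has moments of all orders, then (ii) holds with $p_*=0$ under (H) alone.
\end{theorem}

\begin{corollary}\label{corstable}
Let $\L=-(-\Delta)^{\alpha/2}$ with $0<\alpha<2$, and let $\gamma$ be as in \eqref{homog} with $\beta<\alpha(1-\beta_0)$. With $\chi$ and $\mathbf M$ from \eqref{Mconst},
\begin{align*}
\lim_{t\to\infty}t^{-\chi}\log u(t,x)&=\Big(\frac d{d+\alpha}\Big)^{\frac\alpha{\alpha-\beta}}\mathbf M\qquad\text{a.s.},\\
\lim_{t\to\infty}t^{-\chi}\log\E\big[u(t,x)^p\big]&=p\,\Big(\max\Big\{p,\frac d{d+\alpha}\Big\}\Big)^{\frac\alpha{\alpha-\beta}}\mathbf M,\qquad p>0.
\end{align*}
For general $\L$, if (H), (D) and (P) hold and $\gamma$ is bounded and continuous, then
\[
\lim_{t\to\infty}\frac{\log u(t,x)}{t^{2-\beta_0}}=\frac d{d+\alpha}\cdot\frac{\gamma(0)}{(1-\beta_0)(2-\beta_0)}\qquad\text{a.s.}
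\]
\end{corollary}

\begin{proof}
In the homogeneous case (H), (D) and (P) hold, and $Q_t$ has the law of $t^{2-\beta_0-\beta/\alpha}Q_1$. So \eqref{Mconst} gives $t^{-\chi}L_t(a)\to a^{\alpha/(\alpha-\beta)}\mathbf M$ for all $a>0$.

For bounded continuous $\gamma$ we have $t^{\beta_0-2}L_t(a)\to a\gamma(0)/((1-\beta_0)(2-\beta_0))$. The upper bound comes from $\gamma\le\gamma(0)$, and the lower bound from \eqref{ball} with $r_0$ arbitrarily small. In both cases Theorem \ref{thmheavy} applies.
\end{proof}

In what follows $n=\lceil t\rceil$. For $k\ge2$ we use the event
\begin{equation}\label{At}
A_t=\Big\{\sup_{s\le t}|Y_s|\le n^k,\ S_n(Y)\le n^k\Big\},
\end{equation}
where $S_n(Y)$ is the variable $S_n$ built from $Y$. For a law $\Qx$ of $Y$, the quantities $m_\Qx$ and $\Ent(\Qx)$ also refer to $Y$.

\begin{proof}[Proof of Theorem \ref{thmheavy}]
{\bf Step 1.} We begin with the upper bounds. For $p\ge1$, Minkowski's inequality gives $\frac1p\log\E Z_t^p\le L_t(p)$.

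Let $p_*<p<1$. Choose a small $b\in(0,1)$ and $\vartheta>0$ such that $\Ex|X_1|^\vartheta<\infty$ and $q:=p(1-b)>d/(d+\vartheta)$. For $\pi$ as in Lemma \ref{lemweights}, let
\[
A_\pi=\{X_i\in z_i+[0,1)^d\text{ for }0\le i\le n\},
\]
and discard those $\pi$ for which $A_\pi$ is null.

Put $X^{(i)}=X_{i+\cdot}-X_i$ and $t_i=\min(1,t-i)$. On $A_\pi$,
\[
W(\Phi_t)\le\sum_{i=0}^{n-1}\ \sup_{x\in z_i+[0,1]^d}W\big(\tau_{i,x}\Phi_{t_i}(X^{(i)})\big).
\]
For fixed $W$, the terms on the right are independent under $\Px$. Jensen's inequality, \eqref{dudley} and \eqref{modulus} therefore give
\[
\E\log Z_{A_\pi}(b)\le nb\log\Ex\exp\Big(\frac{C\Xi_0}b+\frac{Q_1}{2b^2}\Big)\le Cn,
\]
uniformly in $\pi$. Apply \eqref{up} and \eqref{M1} with $\e=1-b$, and then Lemma \ref{lemweights}. With $x_\pi=\Ex[\exp(\frac{p}{2(1-b)}Q_t);A_\pi]$, we obtain
\[
\E Z_t^p\le\sum_\pi\E Z_{A_\pi}(1)^p\le C^n\sum_\pi x_\pi^q\le C^n\Big(\sum_\pi x_\pi w_\pi\Big)^q.
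\]

Let $w(\mathsf x)=\prod_{i=1}^n(1+|\mathsf x_i-\mathsf x_{i-1}|)^\vartheta$. On $A_\pi$ we have $w_\pi\le C^nw(Y)w(J)$. Condition on $J$, and use H\"older's inequality and Proposition \ref{propL}(iii):
\[
\sum_\pi x_\pi w_\pi\le C^n\,\Ex w(J)\,\big(\Ex w(Y)^{1/b}\big)^b\exp\Big((1-b)L^Y_t\big(p(1-b)^{-2}\big)\Big).
\]
Both expectations on the right are at most $C^n$. Hence
\[
\frac1p\log\E Z_t^p\le L_t\big(p(1-b)^{-2}\big)+Ct.
\]
Here $b$ can be taken arbitrarily small, and the left side is nondecreasing in $p$. So Proposition \ref{propL}(iv) gives the upper bound in (ii) for every $p>0$.

Under (P), take $p=p_*<a''<a'$. By Markov's inequality, $\log Z_t\le L_t(a'')+t$ with overwhelming probability. The upper bound in (i) follows from Lemma \ref{lemas} and Proposition \ref{propL}(iv).

{\bf Step 2.} Let $0<a_1<a_2$. We claim that for some $k$ and all large $t$ there is a law $\Qx$ of $Y$, carried by the event $A_t$ in \eqref{At}, such that
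\begin{equation}\label{meanfield}
\frac{a_2}2\|m_\Qx\|^2-\Ent(\Qx)\ge L_t(a_1).
\end{equation}

Fix $\bar a\in(a_1,a_2)$. Doob's inequality and Proposition \ref{propXi} give $\Px(A_t^c)\le Ce^{Cn-cn^k}$. By the Cauchy--Schwarz inequality and Proposition \ref{propL}(i), we can choose $k$ so that $\Ex[e^{\bar a\|\Phi_t(Y)\|^2/2};A_t^c]\le\frac12$ for large $t$.

Apply \eqref{up} to the process $Y$, the covariance $\bar a\gamma$ and the event $A_t$, with $p=1$, $\e=\bar a/a_2$ and $b=1-\e$. The left side is
\[
\log\Ex\big[e^{\bar a\|\Phi_t(Y)\|^2/2};A_t\big]\ge L_t^Y(\bar a)-\log2\ge L_t(\bar a)-\log2.
\]
The process $Y$ satisfies (L). So by Step 2 of the proof of Theorem \ref{thmlight}, the first term on the right of \eqref{up} is at most $Ct$. Multiplying $\gamma$ by $\bar a$ turns $M_{A_t}(1/\e)$ into $M_{A_t}(\bar a/\e)$. Therefore, with $M_{A_t}$ computed for $Y$ and $\gamma$,
\[
L_t(\bar a)-\log2\le Ct+\e M_{A_t}(a_2).
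\]
By Proposition \ref{propL}(iv), $M_{A_t}(a_2)\ge L_t(a_1)+1$ for large $t$, and \eqref{M2} gives \eqref{meanfield}. By Proposition \ref{propL}(i), \eqref{meanfield} also implies $\|m_\Qx\|^2\ge ct^{2-\beta_0}$.

{\bf Step 3.} We turn to the lower bounds. First let $a<a_1<p$, and take $\Qx$ from Step 2 with $a_2=p$. Require in addition that $J$ vanish on $[0,t]$, which adds $\nu_1t$ to the entropy. By \eqref{jensen}, for large $t$,
\[
\frac1p\log\E Z_t^p\ge\frac p2\|m_\Qx\|^2-\Ent(\Qx)-\nu_1t\ge L_t(a_1)-\nu_1t\ge L_t(a).
\]
This completes the proof of (ii) for $p\ge p_*$, and of the last assertion of the theorem.

Now assume (D) and (P), and let $a<a_1<p_*$. Choose $\e\in(0,1)$ and $\alpha'>\alpha$ such that $a_2:=(1-\e)^2d/(d+\alpha')>a_1$. Take $\Qx$ from Step 2, and apply Lemma \ref{lemjump} below with
\[
\varphi(\ell)=(d+\alpha')\ell,\qquad\ell=\frac{a_2\|m_\Qx\|^2}{2(d+\alpha')}\ge ct^{2-\beta_0}.
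\]
Then $(1-\e)\|m_\Qx\|\sqrt{2d\ell}-\varphi(\ell)=\frac{a_2}2\|m_\Qx\|^2$. So by \eqref{meanfield}, with overwhelming probability,
\[
\log Z_t\ge L_t(a_1)-(\nu_1+1)t.
\]
By Proposition \ref{propL}(iv), this gives the lower bound in (ii) for $p<p_*$. With Lemma \ref{lemas} it also gives the lower bound in (i).
\end{proof}

The remaining lemma describes the strategy behind the lower bound. The path jumps at once to the best of about $e^{d\ell}$ distant places, and then follows $\Qx$.

\begin{lemma}\label{lemjump}
Assume (H) and (D). Suppose that $\nu(dy)\ge e^{-\varphi(\log|y|)}dy$ outside a ball, with $\varphi$ nondecreasing. Fix $k\ge2$, $c>0$ and $\e\in(0,1)$. For each large $t$, let $\ell\ge t^{\beta_0}$, and let $\Qx$ be a law of $Y$ with finite entropy, carried by $A_t$, such that $\|m_\Qx\|^2\ge ct^{2-\beta_0}$. Then with overwhelming probability
\[
\log Z_t\ge(1-\e)\|m_\Qx\|\sqrt{2d\ell}-\Ent(\Qx)-\varphi(\ell)-(\nu_1+1)t.
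\]
\end{lemma}

\begin{proof}
Write $m=m_\Qx$. By (D), for each $\e'>0$ there is $K$ such that, for all $r\ge1$,
\[
\gamma(x+z)\le\e'(1+\gamma(x)),\qquad|x|\le r,\quad z\in Kr\Z^d\setminus\{0\}.
\]
This is clear in the first case of (D). For the product kernel it follows from $|x_j+z_j|\ge(K-1)|x_j|$ whenever $z_j\ne0$. The same inequality then holds for $\gamma_h$ when $h\le1$ and $|x|\le r-1$.

Take $r=3n^k$ and $\mathcal Z=\{z\in Kr\Z^d:0<|z|\le e^\ell/2\}$. Then $\log|\mathcal Z|\ge d\ell-C\log t$ for large $t$. By \eqref{inner}, for distinct $z,z'\in\mathcal Z$,
\begin{equation}\label{decor}
\langle\tau_{0,z}m,\tau_{0,z'}m\rangle\le\e'\big(Ct^{2-\beta_0}+\|m\|^2\big)\le C\e'\|m\|^2,
\end{equation}
where $C$ does not depend on $\e'$.

Let $h=n^{-(k+1)/\kappa}$. For $z\in\mathcal Z$ define a law $\Qx_z$ of $(Y,J)$ as follows. The path $Y$ has law $\Qx$. Independently, $J$ has exactly one jump in $[0,t]$. It occurs at a time $\theta$ uniform on $[0,h]$, and its size is $z+w$ with $w$ uniform on $[0,h]^d$. Under $\Px$, a single jump has the sub-probability law $e^{-\nu_1t}d\theta\,\nu(dy)$. So for large $t$,
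\begin{align*}
\Ent(\Qx_z)&\le\Ent(\Qx)+\nu_1t+(d+1)\log(1/h)+\varphi(\ell)\\
&\le\Ent(\Qx)+\varphi(\ell)+(\nu_1+1)t.
\end{align*}

Under $\Qx_z$ we have $\Phi_t(X)=\Phi_\theta(Y)+\tau_{0,z+w}(\Phi_t(Y)-\Phi_\theta(Y))$. By \eqref{modulus}, this differs from $\tau_{0,z}\Phi_t(Y)$ by at most $Ch^\kappa n^k\le1$ in norm. Thus $m_z=\int\Phi_t(X)\,d\Qx_z$ satisfies $\|m_z-\tau_{0,z}m\|\le1$. If $\e'$ is small and $t$ is large, \eqref{decor} gives
\[
\|m_z-m_{z'}\|\ge\sqrt2\,(1-\e/4)\|m\|,\qquad z\ne z'.
\]
The Sudakov--Fernique comparison with independent Gaussian variables yields, for large $t$,
\[
\E\max_{z\in\mathcal Z}W(m_z)\ge(1-\e/2)\|m\|\sqrt{2d\ell}.
\]
Since $\|m_z\|\le\|m\|+1$, Borell's inequality shows that the maximum is at least $(1-\e)\|m\|\sqrt{2d\ell}$ outside an event of probability at most $e^{-\e^2\ell/16}$. Now apply \eqref{jensen} to each $\Qx_z$.
\end{proof}

\subsection{The critical exponent}

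\begin{theorem}\label{thmcrit}
Assume (H) and (D). Suppose that $\nu(dy)\ge e^{-\varphi(\log|y|)}dy$ outside a ball, where $\varphi$ is nondecreasing and $\varphi(\ell)=o(\ell^{1/\beta_0})$ as $\ell\to\infty$. Then $t^{-1}\log u(t,x)\to\infty$ almost surely.
\end{theorem}

\begin{remark}
Assume (H) and (D), and suppose that $\nu$ has a density comparable to $\exp(-(\log|y|)^\rho)$ at infinity, with $\rho>1$. If $\rho>1/\beta_0$, then (L) holds by \cite[Theorem 25.3]{Sato}, and the Lyapunov exponent is finite. If $\rho<1/\beta_0$, it is infinite.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmcrit}]
Let $\Qx$ be the law of $Y$ conditioned on $\sup_{s\le t}|Y_s|\le r_0$ and $S_n(Y)\le n^2$. Applying \eqref{ball} and Proposition \ref{propXi} to $Y$, we get $\Ent(\Qx)\le Ct$ for large $t$. By \eqref{mlow}, $\|m_\Qx\|^2\ge c_0t^{2-\beta_0}$.

Apply Lemma \ref{lemjump} with $k=2$, $\e=\frac12$ and $\ell=Bt^{\beta_0}$, where $B\ge1$ is fixed. Since $\varphi(\ell)=o(t)$, we have $\log Z_t\ge(c\sqrt B-C)t$ with overwhelming probability, where $c$ and $C$ do not depend on $B$. Use Lemma \ref{lemas} and let $B\to\infty$.
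\end{proof}

\section{Skorohod equation}\label{sec5}

In this section $\sigma=\frac12$, so that $\E u^\diamond(t,x)=\E Z_t=1$.

\begin{theorem}\label{thmsk}
Assume (H), and suppose that $\Ex|X_1|^\vartheta<\infty$ for some $\vartheta>0$. For each $p\in(0,1)$ there are $c,C>0$ such that
\begin{equation}\label{decay}
\E\big[u^\diamond(t,x)^p\big]\le Ce^{-ct},\qquad t\ge0.
\end{equation}
Almost surely, $\limsup_{t\to\infty}t^{-1}\log u^\diamond(t,x)<0$. If (L) holds, then $t^{-1}\log u^\diamond(t,x)$ converges almost surely to a constant $\lambda^\diamond\in[-\infty,0)$, which is finite if $\Ex Q_t=O(t)$.
\end{theorem}

\begin{remark}
For Brownian motion in $d\ge3$ and a smooth compactly supported $\gamma$, the theorem gives $-\infty<\lambda^\diamond<0$, however small $\gamma$ is. With the same small $\gamma$ and noise white in time, the solution converges in law to a strictly positive random variable \cite{MSZ}.
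\end{remark}

\begin{proof}[Proof of Theorem \ref{thmsk}]
The almost sure upper bound follows from \eqref{decay}, Markov's inequality and Lemma \ref{lemas}. The existence of $\lambda^\diamond$ under (L) was shown in Steps 1--3 of the proof of Theorem \ref{thmlight}. The criterion for its finiteness follows from $F_t(1)\ge-\frac12\Ex Q_t$.

It remains to prove \eqref{decay}. The function $p\mapsto\log\E Z_t^p$ is convex and vanishes at $0$ and $1$, so one value of $p$ suffices. We may assume $\vartheta\le1$, and we fix $p\in(d/(d+\vartheta),1)$.

{\bf Step 1.} We compare $Z_t$ with a model in an independent environment. Let $\theta\ge1$ be large, and put
\[
T=\theta\lceil e^{2C_0\theta}\rceil,\qquad R=T^{2/\vartheta},\qquad\varsigma^2=c_0\theta^{-\beta_0},\qquad n=\lfloor t/T\rfloor.
\]
Partition $\R^d$ into congruent cubes of diameter $2r_0$. A \emph{cell} $\Delta$ is the product of an interval $[j\theta,(j+1)\theta)\subset[0,nT)$ and one of these cubes. Let $l_\Delta$ be the time that the graph of $X$ spends in $\Delta$. With independent standard Gaussian variables $g_\Delta$, define
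\[
\mathcal E=\exp\sum_\Delta\Big(\varsigma l_\Delta g_\Delta-\frac12\varsigma^2l_\Delta^2\Big),\qquad\widetilde Z=\Ex\,\mathcal E.
\]
We claim that $\E Z_t^p\le\E\widetilde Z^p$.

Since $0\le\widehat\psi\le1$, the noise is in law the sum of two independent noises, the first of which has spatial covariance $\gamma_{h_0}$. Integrating out the second and using Jensen's inequality, we may replace $\gamma$ by $\gamma_{h_0}$. By \eqref{inner} and \eqref{lowgamma}, for any two paths,
\[
\langle\Phi_t(\mathsf x),\Phi_t(\mathsf y)\rangle_{h_0}\ge\varsigma^2\sum_\Delta l_\Delta(\mathsf x)\,l_\Delta(\mathsf y).
\]
Kahane's inequality \cite{Kahane} states that, for a centered Gaussian vector $(\zeta_i)$, weights $w_i\ge0$ and $0<p<1$, the quantity $\E[(\sum_iw_ie^{\zeta_i-\E\zeta_i^2/2})^p]$ does not decrease when the covariance matrix is decreased entrywise. Apply it with $\Px$ replaced by the empirical measure of $N$ independent copies of $X$. As $N\to\infty$, both partition functions converge in $L^1$ by the law of large numbers. This proves the claim.

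{\bf Step 2.} Call the block $[iT,(i+1)T)$ \emph{good} if the following two conditions hold. First, $|X_s-X_{iT}|\le R$ throughout the block. Second, the block contains an interval $[j\theta,(j+1)\theta)$ on which $|X_s-X_{j\theta}|\le r_0$. Let $I_i$ be the indicator that the block is not good.

By L\'evy's maximal inequality and $\vartheta\le1$, we have $\Ex\sup_{s\le T}|X_s|^\vartheta\le CT$. Together with \eqref{ball}, this shows that as $\theta\to\infty$,
\begin{equation}\label{good}
\Ex I_i\le\frac CT+\big(1-e^{-C_0\theta}\big)^{T/\theta}\to0,\qquad R^{-\vartheta}\,\Ex|X_T|^\vartheta\to0.
\end{equation}

A ball of radius $r_0$ meets at most $N_0=N_0(d)$ cubes. So a good block contains a cell with
\[
\varsigma l_\Delta\ge2y,\qquad y:=\frac{\varsigma\theta}{2N_0}=c\,\theta^{1-\beta_0/2}.
\]
For $z\in\Z^d$, consider the cells of the $i$-th block whose cubes come within distance $(1+\sqrt d)R$ of $Rz$. Let $B_{i,z}$ be the event that $g_\Delta>y$ for at least one of them. We have $\log(TR^d)=O(\theta)$ and $2-\beta_0>1$. Hence
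\begin{equation}\label{rare}
\P(B_{i,z})\le CTR^de^{-y^2/2}\to0\qquad\text{as }\theta\to\infty.
\end{equation}
This is where the long memory of the noise is used.

{\bf Step 3.} Let $\e\in(0,1)$. For $\pi$ as in Lemma \ref{lemweights}, put
\[
A_\pi=\{X_{iT}\in R(z_i+[0,1)^d)\text{ for }0\le i\le n\},\qquad\widetilde Z_\pi=\Ex[\mathcal E;A_\pi].
\]
Let $U_\pi=\prod_{i<n}U_{i,z_i}$, where $U_{i,z}$ equals $\e$ on $B_{i,z}$ and $1$ otherwise. The factors are independent. By H\"older's inequality and \eqref{rare}, if $\theta$ is large depending on $\e$,
\[
\E\widetilde Z_\pi^p\le\big(\E U_\pi^{-p/(1-p)}\big)^{1-p}x_\pi^p\le2^nx_\pi^p,\qquad x_\pi:=\E\big[U_\pi\widetilde Z_\pi\big].
\]

Fix a path in $A_\pi$. Under $\mathcal E\,d\P$, the $g_\Delta$ are independent Gaussian variables with means $\varsigma l_\Delta$ and unit variance. If the $i$-th block is good, then $B_{i,z_i}$ fails with probability at most $e^{-y^2/2}\le\e$ under this measure. Therefore
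\[
x_\pi\le\Ex\Big[\prod_{i<n}(2\e+I_i);A_\pi\Big].
\]
On $A_\pi$ we have $(1+|z_{i+1}-z_i|)^\vartheta\le C(1+R^{-\vartheta}|X_{(i+1)T}-X_{iT}|^\vartheta)$. By the independence of increments and \eqref{good}, for large $\theta$,
\[
\sum_\pi x_\pi w_\pi\le\Big(C\,\Ex\big[(2\e+I_0)(1+R^{-\vartheta}|X_T|^\vartheta)\big]\Big)^n\le(3C\e)^n.
\]
Lemma \ref{lemweights} now gives $\E\widetilde Z^p\le\sum_\pi\E\widetilde Z_\pi^p\le(C'\e^p)^n$, where $C'$ depends only on $d$, $\vartheta$ and $p$. Choose $\e$ with $C'\e^p\le e^{-1}$, and then choose $\theta$. We obtain $\E Z_t^p\le e^{-\lfloor t/T\rfloor}$, which is \eqref{decay}.
\end{proof}

\end{document}
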